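\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{String Matching and One-Way Heads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-way $k$-head machine reads its input with $k$ heads which never move to the left. Jiang and Li, answering a question of Galil and Seiferas, showed that a deterministic machine of this kind cannot do string matching with a finite control alone. We show that it nevertheless does not have to store the pattern. For pattern length $m$, input length $n$ and every $h$, deterministic string matching is possible with $O(h)$ one-way heads and $O(h\cdot m^{1/h}\log n)$ bits of memory. In particular, for every $\varepsilon>0$, a constant number of heads and $O(n^\varepsilon)$ bits suffice. With unambiguous nondeterminism, a constant number of heads and $O(\log m\cdot\log n)$ bits suffice for both the problem and its complement.
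\end{abstract}

\section{Introduction}

The string matching problem over a fixed finite alphabet $\Sigma$ is the language
$$\mathrm{SM}=\{x\#y \mid x,y\in\Sigma^* \mbox{ and $x$ is a factor of } y\}.$$
We call $x$ the pattern and $y$ the text, and we set $m=|x|$ and $n=|x\#y|$. We assume $m\ge2$, since shorter patterns are trivial to find. A \emph{one-way $k$-head machine} is a Turing machine with a work tape and with $k$ read-only input heads, which start on the first cell and never move to the left. Its \emph{memory} is the number of bits used on the work tape. (If $k$ grows with the input, then heads are addressed by their number.) Without a work tape we obtain a one-way $k$-head finite automaton; see \cite{HKM} for a survey.

If heads may move back, then string matching needs no memory at all. Galil and Seiferas \cite{GS} recognize $\mathrm{SM}$ in linear time by a deterministic two-way multihead automaton, and they ask whether one-way heads are sufficient. The answer was shown to be negative for two heads in \cite{LY}, for three heads in \cite{GL} and finally for any number of heads.

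\begin{fact}[\cite{JL}]\label{fact}
No deterministic one-way multihead finite automaton with non-sensing heads recognizes $\mathrm{SM}$.
\end{fact}

Here non-sensing means that the automaton is not told when two heads coincide.

How much memory is needed to overcome Fact \ref{fact}? A machine which stores the pattern gets by with $O(m+\log n)$ bits, and there are reasons to expect that a linear bound is the truth. For the classical hard languages, such as palindromes or the languages of Yao and Rivest \cite{YR}, the crossing sequence argument which defeats a finite automaton also defeats a machine with the same number of heads and sublinear memory. Moreover, a single head which makes a constant number of passes needs $\Omega(m)$ bits for $\mathrm{SM}$, even nondeterministically, because it has to test equality.

The known algorithms with small memory use one of two further resources. They are randomized \cite{KR,PP}, or they return to input symbols an unbounded number of times \cite{CP,GS,MRRS}. To our knowledge no deterministic algorithm with a constant number of one-way heads and sublinear memory was known. We show that such algorithms exist, and that the exponent can be made arbitrarily small.

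The obvious approach compares the pattern with one candidate occurrence after the other. It fails, since every false start wears out a head on the pattern. However, a false start also shows that a piece of the text equals a piece of the pattern, and from then on the text may be consulted instead of the pattern. (Such indirect comparisons are a familiar obstacle in the lower bound proofs \cite{GL,JL}.) But now the pattern is scattered over the text, and the addresses of its pieces take more room than the pattern itself. We therefore gather small pieces into larger ones before touching the rest of the pattern. Each level of gathering costs a constant number of heads.

\begin{theorem}\label{main}
For every $h\ge1$, $\mathrm{SM}$ is recognized by a deterministic one-way machine with $O(h)$ heads and memory $O(h\cdot m^{1/h}\log n)$. The running time is polynomial in $n$ and $h$.
\end{theorem}

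Thus $O(1/\varepsilon)$ heads and memory $O(n^\varepsilon)$ are sufficient, and so are $O(\log m)$ heads and memory $O(\log m\cdot\log n)$.

Our second result combines constantly many heads with polylogarithmic memory. This is easy with unrestricted nondeterminism, where one guesses an occurrence, but the number of accepting computations may then be linear. Call a nondeterministic machine \emph{strongly unambiguous} if its computations accept, reject or abort, and if on every input exactly one computation does not abort. Such a machine recognizes both a language and its complement unambiguously.

\begin{theorem}\label{unamb}
$\mathrm{SM}$ is recognized in polynomial time by a strongly unambiguous one-way machine with $O(1)$ heads and memory $O(\log m\cdot\log n)$.
\end{theorem}

We prove no matching lower bound for Theorem \ref{main}. In particular we do not decide whether Fact \ref{fact} extends to sensing heads or to logarithmic memory. By Theorem \ref{unamb}, a lower bound beyond $\log^2 n$ for every constant number of heads would have to distinguish determinism from unambiguous nondeterminism.

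\section{A Sketch of the Proofs}

We never move heads explicitly. In Section \ref{heads} we observe that a program with random access to the input can be run with $k$ one-way heads, provided the positions it reads contain no decreasing subsequence of length $k+1$. So we only have to bound the length of decreasing subsequences.

Candidate occurrences may overlap, and we remove this difficulty in Section \ref{tables}. While reading the pattern we learn at most $\log_2 m$ rules, which mark sparser and sparser sets of positions in any string. The marks in the text give a constant number of lists of candidates. Candidates in the same list are disjoint, and one list contains the leftmost occurrence, if there is any. We view a list as a table whose rows are the candidates, and we have to decide whether some row equals $x$.

This ``table problem'' is solved in Section \ref{det}. We split the columns into about $m^{1/h}$ intervals and sweep over them. For each interval we search recursively for the next row which is correct on it, and we remember this row. If the whole sweep finds the same row, then we are done. Otherwise we sweep again, and the remembered rows take over the role of the pattern. They are consulted in the order in which they were found, and hence each level of the recursion contributes only short decreasing subsequences.

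In Section \ref{guess} we guess the pattern anew for each sweep. To make the guess unique we need a short digest which, together with the text, determines the pattern. We skip rows with the help of a fingerprint whose key is not random, and so wrong rows may pass. But each wrong row which passes allows us to recompute one component of the key from the text. We may therefore overwrite this component with the address of a piece of the pattern. In this way any number of addresses fits into the key.

\section{From Random Access to One-Way Heads}\label{heads}

A \emph{program} is a machine with a work tape which may read any input cell by specifying its position.

\begin{definition}
The \textbf{width} of a sequence of positions is the length of its longest strictly decreasing subsequence. The width of a computation is the width of the sequence of positions which it reads.
\end{definition}

A nondecreasing sequence has width at most one. If a sequence is partitioned into subsequences, then its width is at most the sum of their widths. Hence subroutines can be analyzed separately, no matter how their steps are interleaved. The next lemma is the greedy rule of patience sorting \cite{AD}.

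\begin{lemma}\label{greedy}
Every computation of width at most $k$ can be simulated with $k$ one-way heads and $O(k\log n)$ additional bits of memory. The simulation makes no nondeterministic choices of its own.
\end{lemma}

\begin{proof}
Number the heads from $1$ to $k$ and store their positions. To read cell $p$, take the head with the smallest number among those at a position at most $p$, and move it to $p$.

We claim that, if heads $1,\ldots,i$ are all to the right of $p$ when $p$ is requested, then a strictly decreasing subsequence of length $i+1$ ends with this request. This is trivial for $i=0$. For $i\ge1$, head $i$ is at a position $p'>p$, so it has left the first cell and was moved to $p'$ by an earlier request. At that time heads $1,\ldots,i-1$ were to the right of $p'$. By induction a strictly decreasing subsequence of length $i$ ends with that request, and we append $p$.

The case $i=k$ shows that a head is always available.
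\end{proof}

Our programs begin with one scan of the input, in which they check its format and determine $m$ and $n$.

\section{From Texts to Tables}\label{tables}

Write $w[a..b]$ for $w_a\cdots w_b$. A \emph{shift} is an integer $s$ with $0\le s\le|y|-m$, and it is an \emph{occurrence} if $y[s+1..s+m]=x$. Our goal is to discard all but a sparse set of shifts. Thinning out shifts by a deterministic test derived from the pattern goes back to Vishkin \cite{V}, and the hierarchy below resembles locally consistent parsing \cite{SV}. We need a version which can be learned, as well as applied, with constant width.

A \emph{cut} of a string $w$ is an integer $t$ with $0\le t\le|w|$, which we picture between $w_t$ and $w_{t+1}$.

\begin{definition}
\begin{itemize}
\item[(a)] A \textbf{rule} consists of positive integers $q,d,e$ and, if $d=e$, of an offset $i\in\{1,\ldots,d\}$ and a letter $\alpha$. Its length is $qd+e$. A string is \textbf{regular} if it has length $d$ and, in case $d=e$, its $i$th letter is $\alpha$. A string is \textbf{deviant} if it has length $e$ and, in case $d=e$, its $i$th letter is not $\alpha$.
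\item[(b)] Let rules $R_1,\ldots,R_J$ and a string $w$ be given. Every cut of $w$ is a $0$-cut. A \textbf{$j$-block} is a factor of $w$ between two consecutive $j$-cuts. A cut is a \textbf{$(j+1)$-cut} iff it is the right end of a deviant $j$-block which is immediately preceded by $q$ regular $j$-blocks. Here $q$, regular and deviant refer to $R_{j+1}$.
\end{itemize}
\end{definition}

No string is both regular and deviant. Let $\lambda_j$ be the length of $R_j$, and set $\lambda_0=1$, $t_0=0$ and $t_j=\lambda_1+\cdots+\lambda_j$.

\begin{lemma}\label{cuts}
\begin{itemize}
\item[(a)] Distinct $j$-cuts have distance at least $\lambda_j$.
\item[(b)] For $t\ge t_j$, whether $t$ is a $j$-cut depends only on $w[t-t_j+1..t]$.
\item[(c)] Let $|w|\le n$. A single scan of $w$ with $O(\log n)$ bits per rule determines, on reading $w_t$, all $j$ for which $t$ is a $j$-cut.
\end{itemize}
\end{lemma}

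\begin{proof}
Parts (a) and (b) are trivial for $j=0$.

(a) Let $t<t'$ be $(j+1)$-cuts. The cut $t'$ is the end of $q$ regular blocks followed by one deviant block, of total length $\lambda_{j+1}$. The block ending in $t$ is deviant and does not end in $t'$, so it is none of these $q+1$ blocks. Hence it precedes them, and $t'-t\ge\lambda_{j+1}$.

(b) Whether $t\ge t_{j+1}$ is a $(j+1)$-cut is determined by the $j$-cuts in the interval $[t-\lambda_{j+1},t]$ and by $w[t-\lambda_{j+1}+1..t]$. All cuts in this interval are at least $t_j$. By induction their status depends only on $w[t-\lambda_{j+1}-t_j+1..t]$.

(c) For $R_{j+1}$ the scanner stores the last $j$-cut and the number of consecutive regular $j$-blocks ending there. If $d=e$, it also stores the letter at offset $i$ after this cut, as soon as it has been read. After each letter it updates these data for $R_1,R_2,\ldots$ in this order.
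\end{proof}

We now learn the rules from the pattern.

\begin{lemma}\label{learn}
With width two and memory $O(\log m\cdot\log n)$ we can compute rules $R_1,\ldots,R_J$, where $J\le\log_2m$, and the numbers $|u|,|B|,q,|v|$ of a factorization
$$x=uB^qv \qquad (q\ge0)$$
such that $|u|=t_J\le2\lambda_J$ and the $J$-cuts of $x$ in $[t_J,m]$ are exactly the cuts $t_J+i|B|$ for $0\le i\le q$.
\end{lemma}

\begin{proof}
Assume that $R_1,\ldots,R_j$ are defined and that $t_j$ is a $j$-cut of $x$. This holds for $j=0$. Let $B_1,B_2,\ldots$ be the $j$-blocks of $x$ to the right of $t_j$.

\textbf{Case 1:} All these blocks are equal, or there are none. We stop with $J=j$. We let $q$ be the number of the blocks, $B$ their common value (empty if $q=0$) and $v$ the part of $x$ after its last $J$-cut.

\textbf{Case 2:} $B_1=\cdots=B_q\ne B_{q+1}$ for some $q\ge1$. Rule $R_{j+1}$ consists of $q$, $d=|B_1|$ and $e=|B_{q+1}|$. If $d=e$, then $i$ is the first offset at which $B_q$ and $B_{q+1}$ differ, and $\alpha$ is the $i$th letter of $B_q$. Then $B_1,\ldots,B_q$ are regular and $B_{q+1}$ is deviant. Hence the right end $t_{j+1}$ of $B_{q+1}$ is a $(j+1)$-cut.

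In Case 2 we have $\lambda_{j+1}\ge2\lambda_j$ by Lemma \ref{cuts} (a). Thus $J\le\log_2m$ and $t_J\le2\lambda_J$.

To carry out the construction we run the scanner of Lemma \ref{cuts} (c) once over $x$, with the rules found so far. In stage $j$ the length $d$ is known when $B_1$ ends. From then on, whenever the scanner reads $x_t$, we also read $x_{t-d}$ and note the first mismatch within the current block. At the end of each block we therefore know whether it equals its predecessor, and if it does not, we know $R_{j+1}$.

The new rule can be added to the scanner without going back: the last $j$-cut is the current position $t_{j+1}$, the number of regular blocks ending there is zero, and no letter of the next block has been read.

The additional reads of stage $j$ are increasing and lie after $t_j$. Unless the stage is the last one, they lie before $t_{j+1}$. Hence the additional reads of all stages form one increasing sequence, and the scanner contributes a second one.
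\end{proof}

\begin{definition}
A \textbf{table} is a list $s_1<\cdots<s_N$ of shifts with $s_{c+1}-s_c\ge m$ for all $c$. Its \textbf{rows} are the strings $r_c=y[s_c+1..s_c+m]$. A \textbf{generator} for the table is a deterministic subroutine which, each time it is resumed, returns the next shift or reports that there is none.
\end{definition}

\begin{lemma}\label{lists}
There are at most $24$ tables such that $x$ occurs in $y$ iff $x$ is a row of one of them. Given the output of Lemma \ref{learn}, each table has a generator with memory $O(\log m\cdot\log n)$ whose reads have total width at most two.
\end{lemma}

\begin{proof}
We construct at most four increasing lists of integers, such that consecutive entries of a list have distance at least $m/6$ and the leftmost occurrence, if it exists, belongs to one of the lists. This suffices: we delete the entries which are not shifts and split each list into six tables according to the index modulo six.

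Let $x=uB^qv$ be as in Lemma \ref{learn}, set $d=|B|$ and apply the rules to $y$. If $s$ is an occurrence, then by Lemma \ref{cuts} (b)
\begin{equation}\label{same}
\mbox{the $J$-cuts of $y$ in $[s+|u|,s+m]$ are exactly $s+|u|+id$ for $0\le i\le q$.}
\end{equation}
At least one of the following three cases applies.

\textbf{Case 1:} $|u|\ge m/3$. We list $t-|u|$ for every $J$-cut $t$ of $y$. By (\ref{same}) all occurrences are listed. Entries have distance at least $\lambda_J\ge|u|/2\ge m/6$.

\textbf{Case 2:} $|v|\ge m/3$. We list $t-(m-|v|)$ for every $J$-cut $t\le|y|-|v|$ such that there is no $J$-cut in $(t,t+|v|]$. Again all occurrences are listed, and entries have distance larger than $|v|$.

\textbf{Case 3:} $qd\ge m/3$. A \emph{chain} is a maximal sequence of consecutive equal $J$-blocks of length $d$ in $y$. For each chain with at least $q$ blocks, with left end $a$ and right end $b$, we add
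$$a-|u|,\qquad a+d-|u|,\qquad a+2d-|u|,\qquad b-qd-|u|$$
to the first, second, third and fourth list respectively. Different chains have no block in common, and hence entries of the same list have distance at least $qd$.

Let $s$ be the leftmost occurrence. By (\ref{same}) the $q$ blocks between $s+|u|$ and $s+|u|+qd$ belong to a chain, say with ends $a$ and $b$. Suppose that $s$ is not listed. Then the chain has at least three further blocks on the left and at least one further block on the right. Since $|u|\le2\lambda_J\le2d$, we get
$$s-d\ \ge\ (a+3d-|u|)-d\ \ge\ a.$$
Also $s+|u|+(q+1)d$ is a $J$-cut and is at most $b$. By (\ref{same}) it is larger than $s+m$. Thus $y[s-d+1..s+m]$ lies within the chain and has period $d$. But then $s-d$ is an occurrence, a contradiction.

In each case the generator runs the scanner over $y$ and pauses whenever it has found an entry of its table. In Case 3 it also reads $y_{t-d}$ together with $y_t$, in order to compare consecutive blocks, and it produces the entry of a chain when the chain ends. Its reads form at most two increasing sequences.
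\end{proof}

\section{The Table Problem}\label{det}

Fix a table with rows $r_1,\ldots,r_N$ and set $r_0=x$. We have to decide whether $r_c=x$ for some $c\ge1$, and we may assume $N\ge1$. A row is stored as its position in the input. We write $r_c[p]$ for its letter in column $p$. Since $r_0,\ldots,r_N$ are disjoint and appear from left to right, the cells $(c,p)$ are ordered lexicographically in the input.

The program maintains a \emph{current row} $c$, initially $c=1$. To \emph{advance} means to replace $c$ by $c+1$ with the help of the generator. If there is no further row, then the program stops and answers ``no''.

Set $K=\lceil m^{1/h}\rceil$. For $0\le j\le h$ we partition the columns $1,\ldots,m$ into consecutive intervals of length $K^j$, where the last interval may be shorter. These are the intervals of \emph{level} $j$. An interval of level $j\ge1$ consists of at most $K$ intervals of level $j-1$, its \emph{parts}. A row is \emph{correct on} an interval if it agrees with $x$ in all columns of the interval.

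The following procedure receives an interval $I$, together with its level, and a row $\rho$ which is correct on $I$.

\medskip\noindent
$\mathrm{Find}(I,\rho)$:
\begin{itemize}
\item[(1)] If $I=\{p\}$ has level $0$, read $\alpha=r_\rho[p]$. Advance as long as $r_c[p]\ne\alpha$, and return.
\item[(2)] Otherwise let $I_1,\ldots,I_b$ be the parts of $I$ from left to right, and set $\rho_1=\cdots=\rho_b=\rho$.
\item[(3)] Perform a \emph{sweep}: for $a=1,\ldots,b$ call $\mathrm{Find}(I_a,\rho_a)$ and then set $\rho_a=c$.
\item[(4)] If $\rho_1=c$, return. Otherwise go to (3).
\end{itemize}
The variables $\rho_a$ are local, whereas $c$ is global. The program calls $\mathrm{Find}(\{1,\ldots,m\},0)$ at level $h$ and answers ``yes'' if this call returns. A sweep \emph{fails} if it ends with $\rho_1\ne c$. Observe that a failing sweep contains an advance.

\begin{lemma}\label{correct}
The program terminates with the right answer. Apart from the generator it uses memory $O(h\cdot m^{1/h}\log n)$.
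\end{lemma}

\begin{proof}
We show by induction on the level that, if $\rho$ is correct on $I$, then $\mathrm{Find}(I,\rho)$ leaves only rows different from $x$, and that on return the current row is correct on $I$.

This is clear for level $0$, since $\alpha=x_p$. At a higher level, $\rho_a$ is correct on $I_a$ initially, and by induction it is correct on $I_a$ after each update. Hence all recursive calls satisfy the hypothesis. After a sweep we have $\rho_1\le\cdots\le\rho_b=c$. If $\rho_1=c$, then all $\rho_a$ equal $c$, and row $c$ is correct on $I$.

There are at most $N$ advances and hence only finitely many failing sweeps. So the program terminates. If it answers ``yes'', then $r_c=x$, and if it answers ``no'', then it has left every row. At any time at most $h$ calls of positive level are active, and each stores $O(K)$ positions.
\end{proof}

The input is read only in step (1). We call the read of $r_\rho[p]$ a \emph{recall} and a read of $r_c[p]$ a \emph{probe}.

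\begin{lemma}\label{width}
\begin{itemize}
\item[(a)] The sequence of probes has width at most $2h+1$.
\item[(b)] The sequence of recalls has width at most $2h+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The rows of the probes are nondecreasing, so a decreasing subsequence stays within one row $c$. Consider the period in which $c$ is the current row. A sweep which begins and ends in this period does not fail. Hence a call which begins in the period does not start a second sweep in the period. By induction on its level, its probes in row $c$ go from left to right. This settles the case $c=1$.

For $c>1$ the period begins inside a call of level $0$, which makes one probe in row $c$. At this time $h$ calls of positive level are active. When control returns to one of them, it continues its present sweep, and then it performs at most one more sweep within the period. In both phases it only starts new calls, for parts taken from left to right. Thus the probes in row $c$ split into at most $2h+1$ increasing sequences.

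(b) At the time of a recall, consider the active call of lowest positive level which is not in its first sweep. If there is no such call, then the recall reads the pattern $r_0$. These recalls visit the columns from left to right and have width one.

Otherwise let this call have level $j$, and let $\sigma$ be the sweep preceding its present sweep. Then $\sigma$ has failed, and we assign the recall to $\sigma$. All active calls of lower positive level are in their first sweep and therefore pass on their second argument unchanged. Hence the recall of a column in $I_a$ reads the row $\rho_a$ which was stored during $\sigma$. The recalls assigned to $\sigma$ visit the columns from left to right, and the rows stored during $\sigma$ are nondecreasing in $a$. So these recalls form an increasing sequence, which we call the \emph{replay} of $\sigma$. Every row in the replay of $\sigma$ was current at some time during $\sigma$.

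Now fix $j$. The sweeps of level $j$ are disjoint in time, and their replays take place in the same order as the sweeps themselves. Consequently the rows in the concatenation of all replays of level $j$ are nondecreasing. A strictly decreasing subsequence thus stays within one row $c$ and has at most one element in each replay.

If row $c$ appears in the replay of $\sigma$, then $c$ is current at some time during $\sigma$. Since $\sigma$ contains an advance, it contains the advance to $c$ or the advance from $c$. This holds for at most two sweeps of level $j$. Hence each of the $h$ levels contributes width at most two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We make the initial scan, apply Lemma \ref{learn} and then solve the table problem for the tables of Lemma \ref{lists}, one after the other. We accept iff one answer is ``yes''. The total width is at most
$$1+2+24\cdot\big(2+(4h+2)\big)=O(h).$$
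Since $h\cdot m^{1/h}\ge\ln m$, the memory is $O(h\cdot m^{1/h}\log n)$.

The proof of Lemma \ref{width} (a) shows that there are at most $(2h+1)m$ probes per row. Every call of level $0$ makes a probe, and every sweep contains such a call. So the running time is polynomial, and the claim follows from Lemma \ref{greedy}.
\end{proof}

\section{A Polylogarithmic Bound for Unambiguous Machines}\label{guess}

Again fix a table with $N\ge1$ rows. Set $L=\lceil\log_2m\rceil$ and let $\mathbb F$ be the prime field whose order is the smallest prime above $|\Sigma|+(2n+1)^5$. This prime can be found by trial division in polynomial time and with memory $O(\log n)$. We regard letters as distinct elements of $\mathbb F$. Also, any five integers between $0$ and $2n$ can be encoded as one element of $\mathbb F$.

We use a tree fingerprint with one key component per level, in the manner of Wegman and Carter \cite{WC}.

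\begin{definition}
Let $\kappa=(\kappa_1,\ldots,\kappa_L)\in\mathbb F^L$, let $r$ be a row and let $1\le f\le p\le m$. We label the complete binary tree with $2^L$ leaves. Leaf $i$ receives $r[i]$ if $f\le i<p$, and $0$ otherwise. A node of height $j\ge1$, whose left and right child have labels $a$ and $b$, receives $a+\kappa_jb$.
\begin{itemize}
\item[(a)] The \textbf{fingerprint} $H_\kappa(r,f,p)$ is the label of the root.
\item[(b)] A \textbf{collision} of two rows is an inner node which has the same label for both rows, although the pairs $(a,b)$ and $(a',b')$ of labels of its children differ.
\end{itemize}
\end{definition}

All labels can be computed in postorder, in one scan of the row, while storing $O(L)$ field elements. Suppose that two rows have the same fingerprint but differ in the columns $[f,p)$. Then they have a collision: walk up from a leaf with different labels to the first node with equal labels. A collision is found by scanning the two rows in parallel.

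At a collision of height $j$ we have $a+\kappa_jb=a'+\kappa_jb'$ and $(a,b)\ne(a',b')$. Hence $b\ne b'$ and
\begin{equation}\label{solve}
\kappa_j=\frac{a-a'}{b'-b}.
\end{equation}
The right-hand side depends on the key only through $\kappa_1,\ldots,\kappa_{j-1}$. So $\kappa_j$ is redundant and its space can be reused. Treating the failure of a supposedly random string as an opportunity to compress it is an idea known from Moser's proof of the local lemma \cite{M} and from catalytic computation \cite{CLMP}.

The following deterministic procedure receives a starting row $c$ and, letter by letter, a string $z\in\Sigma^m$.

\medskip\noindent
$\mathrm{Pass}(c,z)$: Set $f=1$, $j=0$ and $\kappa=(0,\ldots,0)$. For $p=1,\ldots,m$, repeat steps (1)--(3) as long as $r_c[p]\ne z_p$.
\begin{itemize}
\item[(1)] Compute $H_\kappa(r_c,f,p)$ and find the first row $c'>c$ with the same fingerprint. If there is none, then the pass \emph{expires}.
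\item[(2)] Scan $r_c$ and $r_{c'}$ in parallel. If they differ in $[f,p)$, take their first collision in postorder. Let $j'$ be its height and $\nu$ its number among the nodes of this height. Overwrite $\kappa_{j'}$ with the code of $(f,j,c,c',\nu)$, and then set $f=p$ and $j=j'$.
\item[(3)] Set $c=c'$.
\end{itemize}
If the pass does not expire, it returns the \emph{digest} $(c,f,j,\kappa)$.

\begin{lemma}\label{digest}
\begin{itemize}
\item[(a)] Every row which a pass leaves or skips differs from $z$. If the pass ends in its starting row, then this row equals $z$.
\item[(b)] If two passes over the same table return the same digest, then they have received the same string $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Whenever $r_c[p]$ is compared with $z_p$, row $r_c$ agrees with $z$ in $[f,p)$. Indeed, a successful comparison extends the agreement by one column. In step (3) either the new row agrees with the old one in $[f,p)$, or this interval has just been made empty.

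(a) A row which is left differs from $z$ in column $p$. A row which is skipped in step (1) has a different fingerprint from $r_c$, and hence it differs from $z$ in $[f,p)$. If the row never changes, then all $m$ comparisons succeed in the starting row.

(b) We reconstruct $z$ from the input and the digest. (No machine has to carry out this reconstruction.) By the invariant, $z[f..m]$ can be read off the final row $r_c$.

We show by induction on the number of overwrites that the triple $(f,j,\kappa)$ determines $z[1..f-1]$. If $j=0$, then nothing has been overwritten and $f=1$. Otherwise the last overwrite has changed component $j$ and no other component. Decoding $\kappa_j$ yields a record $(f^-,j^-,c,c',\nu)$, where $f^-$ and $j^-$ are the previous values of $f$ and $j$. This overwrite took place in column $p=f$. By the invariant, $z[f^-..f-1]$ can be read off the recorded row $r_c$.

The recorded node is a collision of height $j$ of $r_c$ and $r_{c'}$, for the columns $[f^-,f)$ and the previous key. The components $\kappa_1,\ldots,\kappa_{j-1}$ are unchanged, so we can compute the labels of its children and obtain the previous value of $\kappa_j$ from (\ref{solve}). We now know the previous triple, which by induction determines $z[1..f^--1]$.
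\end{proof}

We solve the table problem in rounds. Round $g$ performs a \emph{work pass} starting in a row $c_g$, where $c_1=1$. In the first round the work pass receives $x$ directly from the input. In round $g\ge2$ we guess a string $z\in\Sigma^m$ letter by letter, and we give each letter to two passes:
\begin{itemize}
\item[-] the work pass $\mathrm{Pass}(c_g,z)$, and
\item[-] the \emph{check pass} $\mathrm{Pass}(c_{g-1},z)$.
\end{itemize}
If the work pass expires, then we still complete the guess and the check pass. We abort unless the check pass returns the digest of the work pass of round $g-1$.

A round which is not aborted ends as follows. If the work pass has expired, we answer ``no''. If it has ended in row $c_g$, we answer ``yes''. Otherwise we let $c_{g+1}>c_g$ be its final row, keep its digest and begin the next round. The work passes and the check passes use separate copies of the generator.

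\begin{lemma}\label{unique}
Exactly one computation of this program is not aborted. It gives the right answer and has width at most $17$. Every computation takes polynomial time and memory $O(\log m\cdot\log n)$.
\end{lemma}

\begin{proof}
Assume inductively that the work pass of round $g-1$ has received $x$. For the guess $z=x$ the check pass of round $g$ repeats that pass and returns the same digest. By Lemma \ref{digest} (b) no other guess does so. The letters of $z$ are the only nondeterministic choices, and hence exactly one computation survives each round. There are at most $N$ rounds, since the rows $c_g$ increase. The answer is right by Lemma \ref{digest} (a).

Consider the work passes of the surviving computation. The comparisons with $z_p$ visit the rows in nondecreasing order. They visit each row in at most two passes, each time from left to right, and so they have width at most two. The remaining reads are of four kinds:
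\begin{itemize}
\item[-] the scans of $r_c$ in step (1),
\item[-] the scans of later rows in step (1),
\item[-] the scans of $r_c$ in step (2), and
\item[-] the scans of $r_{c'}$ in step (2).
\end{itemize}
Each kind scans a row at most once and takes the rows in increasing order. Together with their generator the work passes therefore have width at most $2+4+2=8$. The check passes repeat an initial segment of the work passes and contribute at most $8$ as well. Reading $x$ in the first round contributes $1$.

At any time we store two passes, one digest and two generators, and each takes $O(L\log n)$ bits. A pass scans each row a constant number of times, so the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unamb}]
We make the initial scan, apply Lemma \ref{learn} and run the above program for each table of Lemma \ref{lists}. We abort if one of these runs is aborted, and otherwise we accept iff one answer is ``yes''. By Lemma \ref{unique} exactly one computation is not aborted, and its width is at most $k=3+24\cdot17$.

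We apply Lemma \ref{greedy} with $k$ heads and abort whenever no head is available. This does not affect the surviving computation and does not create a new one. Hence the resulting one-way machine is strongly unambiguous and recognizes $\mathrm{SM}$ with memory $O(\log m\cdot\log n)$.
\end{proof}

\end{document}
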